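\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\CPIC}{\mathrm{C}_{\mathrm{PIC1}}}

\begin{document}

\title[Weak stability of Ricci flow by a weighted energy]
{Weak stability of almost WPIC1 Ricci flow\\ by a weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


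\begin{abstract}
We give a short proof of the theorem of Chan, Lavoyer and Lee on the
$L^\infty$ stability of non-collapsed Ricci flows with almost WPIC1
curvature and $|\Rm|\leq\alpha/t$. Existence, Lipschitz dependence and
attainment of the initial data all follow from one weighted $L^2$
inequality. Neither heat kernel estimates nor Morrey estimates are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\wt g(t)$ be a Ricci flow on a connected manifold $M^n$, so that
$\partial_t\wt g=-2\Ric(\wt g)$. Flows near $\wt g(t)$ are conveniently
studied in the gauge of DeTurck \cite{DeTurck}, in which they solve the
strictly parabolic system
\begin{equation}\label{eqn:RDF}
\partial_tg=\mathcal F(g):=-2\Ric(g)+\mathcal L_Wg,\qquad
W^k=g^{ij}\big(\Gamma_{ij}^k(g)-\Gamma_{ij}^k(\wt g)\big).
\end{equation}
This is the Ricci-DeTurck flow with background $\wt g(t)$, and $\wt g(t)$
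is one of its solutions. The weak stability problem asks whether a
solution which starts $L^\infty$-close to $\wt g$ stays close to it.

For a fixed background metric of bounded curvature, flows from rough
initial metrics go back to Simon \cite{Simon2002}. Well-posedness for
small $L^\infty$ data is due to Koch--Lamm \cite{KochLamm} on Euclidean
space; see Burkhardt-Guim \cite{BurkhardtGuim} and Cai--Wang
\cite{CaiWang} for other backgrounds of bounded curvature. The problem is
harder when only $|\Rm(\wt g(t))|\leq\alpha/t$ is known, because this
bound is not integrable in time. Deruelle--Lamm \cite{DeruelleLamm}
treated positively curved expanders, and Chan--Lai--Lee \cite{ChanLaiLee}
treated non-collapsed flows with curvature operator bounded below.
Recently Chan--Lavoyer--Lee \cite{ChanLavoyerLee} relaxed this to a lower
bound relative to the following cone.

\begin{defn}
The cone $\CPIC$ consists of the algebraic curvature tensors $R$ on
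$\mathbb R^n$ whose complex bilinear extension satisfies
$R(\omega,\bar\omega)\geq0$ whenever $\omega\in\Lambda^2\mathbb C^n$ is
simple and $\langle\omega,\omega\rangle=0$. The inner product is also
extended bilinearly.
\end{defn}

Our sign convention makes $R_{ijij}$ a sectional curvature, and $\Id$ is
the curvature tensor of the unit sphere. A solution has {\sl initial data}
$g_0$ if $g(t)\to g_0$ in $L^p_{\loc}$ as $t\downarrow0$, for all
$1\leq p<\infty$. The aim of this note is to give a simpler proof of the
main theorem of \cite{ChanLavoyerLee}.

\begin{thm}[Chan--Lavoyer--Lee]\label{thm:main}
Given $n\geq3$ and $\alpha>0$, there are $\bar\e_0(n,\alpha)>0$ and
$\Lambda(n,\alpha)\geq1$ for which the following is true. Suppose that
$\wt g(t)$, $t\in[0,T]$, is a smooth complete Ricci flow on $M^n$ starting
at $\wt g_0$, and that for $t>0$
\begin{equation}\label{eqn:hyp}
|\Rm(\wt g(t))|\leq\alpha/t,\qquad
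\inj(\wt g(t))\geq\sqrt{t/\alpha},\qquad
\Rm(\wt g(t))+\Id\in\CPIC.
\end{equation}
Then each $L^\infty$ metric $g_0$ with
$\|g_0-\wt g_0\|_{L^\infty(\wt g_0)}<\bar\e_0$ is the initial data of a
smooth complete solution $g(t)$ of \eqref{eqn:RDF} on
$M\times(0,T\wedge1]$ such that
\begin{enumerate}
\item[(a)] $\|g(t)-\wt g(t)\|_{L^\infty(\wt g(t))}\leq
\Lambda\|g_0-\wt g_0\|_{L^\infty(\wt g_0)}$;
\item[(b)] as $t\downarrow0$, $g(t)\to g_0$ locally uniformly on every
open set where $g_0$ is continuous.
\end{enumerate}
Any two solutions $g,\hat g$ which stay within $\Lambda\bar\e_0$ of
$\wt g$ on $M\times(0,T\wedge1]$, and have initial data $g_0,\hat g_0$,
satisfy
\begin{equation}\label{eqn:Lipschitz}
\sup_{0<t\leq T\wedge1}\|g(t)-\hat g(t)\|_{L^\infty(\wt g(t))}
\leq\Lambda\|g_0-\hat g_0\|_{L^\infty(\wt g_0)}.
\end{equation}
Such a solution is therefore determined by its initial data.
\end{thm}

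The proof in \cite{ChanLavoyerLee}, which builds on
\cite[Section 4]{ChanLaiLee}, applies Duhamel's formula for
$\partial_t-\Delta-\scal$ to $|g-\hat g|$. The error terms are handled by
Gaussian bounds for the heat kernel and its gradient, by three space-time
Morrey estimates, and by a covering argument which couples them.

We replace all of this by differentiating one integral
$\int|g-\hat g|^2e^{-f}$. To see where the weight comes from, let $w>0$
solve $(\partial_t-\Delta)w=\scal\cdot w$ with $w(0)=1$ on a closed WPIC1
flow. Then $\int|h|^2w^{-1}$ is non-increasing along the linearization of
\eqref{eqn:RDF}, but with no room to spare. The main observation is that
$w$ is bounded in terms of $n$ and $\alpha$, and that this creates room:
with $(2w-1)^{1/(1+\sigma)}$ in place of $w$, for a small $\sigma>0$, the
monotonicity has a definite margin, which absorbs the nonlinear errors.
The resulting estimate is local and applies to approximate solutions. It
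therefore also shows that the initial data are attained, in fact at every
Lebesgue point of $g_0$.

The closest precedent for this method is the work of
Deruelle--Schulze--Simon over a Euclidean background. We borrow from their
$L^2$-lemma \cite[Section 6]{DSS2022} the device of putting
$|\hat g-\wt g|^2$ into the weight, and they pass from $L^2$ to pointwise
bounds by Moser iteration in \cite[Section 5]{DSS2025}; see also
Kotschwar's energy proof of uniqueness \cite{Kotschwar}. Dividing by a
positive solution is the classical ground state substitution, and
Anderson--Chow \cite{AndersonChow} used a similar quotient for the
linearized Ricci flow. The use of the operator $\partial_t-\Delta-\scal$
comes from Bamler--Cabezas-Rivas--Wilking \cite{BCW}, whose kernel estimate
would also bound $w$. We bound $w$ directly, using a time-dependent
exponent in the manner of Gross \cite{Gross} and Davies \cite{Davies}.
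Like \cite{ChanLavoyerLee}, we need an algebraic inequality of Zhao--Zhu
\cite{ZhaoZhu}; Section~\ref{sec:algebra} proves it in a few lines for all
$n\geq3$. The standard results that we quote are stated in
Section~\ref{subsec:standard}.

From now on $\wt g$ is as in Theorem~\ref{thm:main}, and we assume without
loss of generality that $T\leq1$. Norms, curvatures, $\nabla$, $\Div$,
$\Delta$, the distance $d_t$ and the volume measure $\mu_t$ are those of
$\wt g(t)$. We write $C_n$ for dimensional constants and $C$ for constants
depending on $n$ and $\alpha$; their values may differ between
occurrences.

\subsection*{On the use of AI}
This note, including its proofs, was produced by a large language model.

\section{Algebraic consequences of WPIC1}\label{sec:algebra}

For a curvature tensor $R$ and a symmetric $2$-tensor $h$, put
$R(h)_{ij}=R_{ikjl}h_{kl}$. The first two assertions below are well known.
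The third is due to \cite{ZhaoZhu} for $n\geq4$, and is proved in
\cite{ChanLavoyerLee} for $n=3$.

\begin{prop}\label{prop:algebra}
If $n\geq3$ and $R\in\CPIC$, then
\[
\Ric(R)\geq0,\qquad |R|\leq C_n\scal(R),\qquad
2\langle R(h),h\rangle\leq\scal(R)|h|^2 .
\]
\end{prop}
\begin{proof}
Take an orthonormal frame and write $K_{ij}=R_{ijij}$. In this proof the
indices $i,j,k$ are distinct, and sums run over ordered tuples. The choice
$\omega=e_i\wedge(e_j+\sqrt{-1}\,e_k)$ gives
\[
K_{ij}+K_{ik}\geq0 .
\]
Summing over $j,k$ gives $\Ric_{ii}\geq0$. Summing over $i$ as well shows
that each of these numbers is at most $2(n-2)\scal(R)$. Since
$2K_{ij}=(K_{ij}+K_{ik})+(K_{ji}+K_{jk})-(K_{ki}+K_{kj})$, all sectional
curvatures, and hence $|R|$, are bounded by $C_n\scal(R)$.

Now let the frame diagonalize $h$, with eigenvalues $\lambda_i$, and put
$c_{ij}=|h|^2-2\lambda_i\lambda_j$. Then
$\scal(R)|h|^2-2\langle R(h),h\rangle=\sum_{i,j}K_{ij}c_{ij}$ and
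\[
c_{ij}+c_{ik}-c_{jk}\geq(\lambda_i-\lambda_j-\lambda_k)^2\geq0 .
\]
Using the symmetry in $j,k$, and then the antisymmetry of
$K_{ij}(c_{ik}-c_{jk})$ in $i,j$, we get
\begin{align*}
0\leq\sum_{i,j,k}(K_{ij}+K_{ik})(c_{ij}+c_{ik}-c_{jk})
&=2\sum_{i,j,k}K_{ij}(c_{ij}+c_{ik}-c_{jk})\\
&=2(n-2)\sum_{i,j}K_{ij}c_{ij}.\qedhere
\end{align*}
\end{proof}

We apply this to $\Rm+\Id$, noting that
$\langle\Id(h),h\rangle=(\operatorname{tr}h)^2-|h|^2\geq-|h|^2$. In terms
of
\[
S:=\scal+n^2,
\]
the background flow satisfies
\begin{equation}\label{eqn:S}
\Ric\geq-(n-1),\quad 0\leq S\leq C/t,\quad |\Rm|\leq C_nS,\quad
2\langle\Rm(h),h\rangle\leq S|h|^2 .
\end{equation}

\section{A-priori estimates in weighted
\texorpdfstring{$L^2$}{L2}}\label{sec:estimates}

\subsection{Standard facts}\label{subsec:standard}

By the Hamilton--Perelman distance estimate
\cite[Lemma 3.1]{SimonTopping}, there is $\beta(n,\alpha)$ such that
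$d_t(x,y)+\beta\sqrt t$ is non-decreasing in $t\in[0,T]$. Given $x\in M$
and $0<r\leq\sqrt T$, we localize using
\[
\psi(y,t)=\frac nr\big(d_t(x,y)+\beta\sqrt t\,\big),\qquad
\text{so that}\quad\partial_t\psi\geq0,\quad|\nabla\psi|\leq\frac nr
\quad\text{a.e.}
\]
Volume comparison and the inequality $\sinh\rho\leq\rho e^\rho$ give, for
$L\geq0$,
\begin{equation}\label{eqn:volume}
r^{-n}\int_{\{d_t(x,\cdot)\geq Lr\}}e^{-nd_t(x,\cdot)/r}\,d\mu_t
\leq C_n\int_L^\infty\rho^{n-1}e^{-\rho}\,d\rho .
\end{equation}
In particular $\int_Me^{-\psi}d\mu_t\leq C_nr^n$.

The next two lemmas are the usual parabolic theory at a single scale, at
which the background has bounded geometry. They make no use of the WPIC1
condition. We write $g^{-1}\nabla v$ for the vector field
$g^{ab}\nabla_bv$.

\begin{lma}[Mean value inequality]\label{lma:Moser}
On $M\times[r^2/2,r^2]$, let a function $v\geq0$, a vector field $Z$ and
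metrics $g$ be smooth, with $|g-\wt g|\leq\frac12$ and
\[
\partial_tv\leq\Div(g^{-1}\nabla v+Z)+Lr^{-2}v,\qquad|Z|\leq Lr^{-1}v .
\]
Then
\[
v(x,r^2)\leq C(n,\alpha,L)\,r^{-n}\sup_{r^2/2\leq t\leq r^2}
\int_Mve^{-\psi}\,d\mu_t .
\]
\end{lma}
\begin{proof}
Rescale so that $r=1$, and take $\wt g(1)$-normal coordinates on a ball
$B$ about $x$ of small radius depending on $n,\alpha$. By \eqref{eqn:hyp}
and Shi's derivative estimates \cite{Shi}, the metrics $\wt g(t)$,
$\frac12\leq t\leq1$, are uniformly equivalent to the Euclidean metric and
bounded in $C^1$ on $B$. So $v$ is a subsolution of a uniformly parabolic
equation in divergence form with bounded coefficients. Moser's local
maximum principle (\cite{Moser}, \cite[Chapter VI]{Lieberman}) bounds
$v(x,1)$ by a constant times the integral of $v$ over
$B\times[\frac12,1]$, and on this set $\psi\leq C$.
\end{proof}

\begin{lma}[Regularity and local existence]\label{lma:local}
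There is $\delta_0(n)\in(0,\frac12]$ such that:
\begin{enumerate}
\item[(i)] If $g$ solves \eqref{eqn:RDF} on $M\times(s,s']$ and
$|g-\wt g|\leq\delta\leq\delta_0$, then
$|\nabla^mg|\leq C\delta(t-s)^{-m/2}$ for $m=1,2,3$. On compact subsets of
$M\times(s,s']$, each derivative of $g$ has a bound independent of $g$.
\item[(ii)] Let $0<s_0\leq s<T$, and let $\chi$ be a symmetric $2$-tensor
with $|\chi|_{\wt g(s)}\leq\frac12$ and bounded derivatives of every
order. Then \eqref{eqn:RDF} has a solution on
$M\times[s,(s+\tau)\wedge T]$ with $g(s)=\wt g(s)+\chi$ and bounded
derivatives of every order. Here $\tau>0$ depends only on $n,\alpha,s_0$
and an upper bound for $\|\chi\|_{C^3}$.
\end{enumerate}
\end{lma}

Part (i) is the local derivative estimate
\cite[Lemma A.14]{BamlerKleiner}, applied at a scale comparable to
$\sqrt{t-s}$, where Shi's estimates control the background, and followed
by Schauder bootstrapping. Part (ii) is short-time existence for smooth
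data, as in \cite{Shi,Simon2002}. The background has bounded geometry on
$[s_0,T]$, so the usual contraction argument applies; the linear Schauder
theory with time-dependent coefficients is \cite[Theorem 1.23]{Amann}.

\subsection{The difference of two solutions}

For $0<\delta\leq\frac12$ and $\theta\geq0$, call a smooth family of
metrics $g$ a {\sl $(\delta,\theta)$-solution} if
\[
|g-\wt g|\leq\delta,\qquad|\partial_tg-\mathcal F(g)|\leq\theta .
\]
The case $\theta>0$ is needed only to identify the initial data.

\begin{lma}\label{lma:evolution}
Let $g,\hat g$ be $(\delta,\theta)$-solutions, and put $h=g-\hat g$ and
$N=|\nabla\hat g|$. Then
\begin{equation}\label{eqn:evolution}
\begin{split}
\partial_t|h|^2&\leq\Div\big(g^{-1}\nabla|h|^2+Z\big)
-2|\nabla h|^2+2S|h|^2\\
&\quad+C_n\sqrt\delta\,\big(|\nabla h|^2+(S+\delta^{-1}N^2)|h|^2\big)
+8\delta\theta
\end{split}
\end{equation}
for a vector field $Z$ with $|Z|\leq C_nN|h|^2$.
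\end{lma}
\begin{proof}
In a $\wt g$-orthonormal frame, Shi's formula \cite[Lemma 2.1]{Shi} reads
\[
\mathcal F(g)=\nabla_a(g^{ab}\nabla_bg)+\mathcal R(g)
+g^{-1}*g^{-1}*\nabla g*\nabla g,
\]
where $\mathcal R(g)_{ij}=-g^{ab}(g_{ip}R_{japb}+g_{jp}R_{iapb})$ and $*$
denotes a linear combination of contractions. The differential of
$\mathcal R$ at $\wt g$ is
$h\mapsto2\Rm(h)-\Ric\circ h-h\circ\Ric$. Subtracting the two equations
and writing $\nabla g=\nabla\hat g+\nabla h$, we obtain
\[
\partial_th+\Ric\circ h+h\circ\Ric
=\nabla_a(g^{ab}\nabla_bh+X^a)+2\Rm(h)+Y,
\]
where $X^a=(g^{ab}-\hat g^{ab})\nabla_b\hat g$ satisfies
$|X|\leq C_nN|h|$, and
\[
|Y|\leq C_n\big(|\nabla h|^2+N|\nabla h|+N^2|h|+\delta|\Rm||h|\big)
+2\theta .
\]
Since $\wt g$ is a Ricci flow, the inner product of the left side with
$2h$ is $\partial_t|h|^2$. Thus, with $Z^a=2\langle X^a,h\rangle$,
\begin{align*}
\partial_t|h|^2&=\Div\big(g^{-1}\nabla|h|^2+Z\big)
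-2\langle g^{ab}\nabla_bh+X^a,\nabla_ah\rangle\\
&\quad+4\langle\Rm(h),h\rangle+2\langle Y,h\rangle .
\end{align*}
The claim follows from \eqref{eqn:S}, the bound $|h|\leq2\delta$, and
\[
2N|h||\nabla h|\leq\sqrt\delta\,\big(|\nabla h|^2+\delta^{-1}N^2|h|^2\big).
\qedhere
\]
\end{proof}

\subsection{A bounded weight}

For $s>0$, the shifted flow $\wt g(s+\cdot)$ again satisfies
\eqref{eqn:hyp}. It also has {\sl bounded geometry}: up to its initial
time, the curvature and each of its derivatives are bounded, and the
injectivity radius is bounded below. These bounds will not enter any
constant. Together with the decay of $e^{-\psi}$, they ensure that the
integrals below are absolutely continuous in $t$ and that we may integrate
by parts.

\begin{lma}\label{lma:weight}
There is $\sigma(n,\alpha)\in(0,1)$ with the following property. If
$\wt g$ has bounded geometry on $M\times[0,T]$, then there is a smooth
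function $\phi$, with bounded derivatives, such that
\[
0\leq\phi\leq C,\qquad
(\partial_t-\Delta)\phi\geq(1+\sigma)\big(S+|\nabla\phi|^2\big).
\]
\end{lma}
\begin{proof}
Let $w$ be the bounded solution of the linear problem
\[
(\partial_t-\Delta)w=Sw,\qquad w(\cdot,0)=1 .
\]
Its derivatives are bounded, and $w\geq1$ by the maximum principle. We
claim that $A:=\sup w$ is bounded in terms of $n$ and $\alpha$.

Put $v=w/A\leq1$. Fix $x$ and $r$, and for $0\leq t\leq r^2$ let
\[
p(t)=1+\frac{\sqrt t}r\in[1,2],\qquad
I(t)=\int_Mv^{p(t)}e^{-\psi}\,d\mu_t .
\]
We have $p'\log v\leq0$, $\partial_t\psi\geq0$ and
$\partial_td\mu_t=(n^2-S)\,d\mu_t$. Hence
\begin{align*}
I'&\leq\int_M\Big(-p(p-1)\frac{|\nabla v|^2}{v^2}
+p\frac{|\nabla v|}v|\nabla\psi|+(p-1)S+n^2\Big)v^pe^{-\psi}\,d\mu_t\\
&\leq\int_M\Big(\frac{p\,|\nabla\psi|^2}{4(p-1)}+(p-1)S+n^2\Big)
v^pe^{-\psi}\,d\mu_t\ \leq\ \frac C{r\sqrt t}\,I,
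\end{align*}
where the last step uses $S\leq C/t$. The coefficient has integral $2C$
over $[0,r^2]$, so
\[
\int_Mv^2e^{-\psi}\,d\mu_t\leq I(t)\leq CI(0)\leq Cr^n/A .
\]
Since $(\partial_t-\Delta)v^2\leq2Sv^2$, Lemma~\ref{lma:Moser} gives
$v^2(x,r^2)\leq C/A$. Taking the supremum over $x$ and $r$ yields
$1\leq C/A$. Thus $1\leq w\leq A_0$ for some $A_0(n,\alpha)$.

Define $\sigma>0$ by $(1+\sigma)^2=1+\frac1{2A_0}$, and set
$\phi=(1+\sigma)^{-1}\log(2w-1)$. Then
\[
(\partial_t-\Delta)\phi
=\frac1{1+\sigma}\cdot\frac{2w}{2w-1}\,S+(1+\sigma)|\nabla\phi|^2,
\]
and $\frac{2w}{2w-1}\geq(1+\sigma)^2$.
\end{proof}

\subsection{The energy estimate}

For $0\leq s<t\leq T$ and a bounded function $u\geq0$ on $M$, define the
weighted average
\[
P_{s,t}[u](x)=(t-s)^{-n/2}\int_Mu(y)\,e^{-nd_s(x,y)/\sqrt{t-s}}\,d\mu_s(y).
\]
From \eqref{eqn:volume}, $d_s\geq d_0-\beta\sqrt s$ and
$\mu_s\leq e^{n^2}\mu_0$, we have
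\begin{equation}\label{eqn:P}
P_{s,t}[u]\leq C_n\|u\|_{L^\infty},\qquad\text{and}\qquad
P_{s,t}[u]\leq CP_{0,t}[u]\quad\text{if }s\leq t/2 .
\end{equation}

\begin{prop}\label{prop:energy}
There is $\delta(n,\alpha)\in(0,\delta_0]$ with the following property.
Let $0<s<t_0\leq T$, and let $g,\hat g$ be $(\delta,\theta)$-solutions on
$M\times[s,t_0]$ with bounded first and second covariant derivatives.
Assume either that $\hat g$ solves \eqref{eqn:RDF} or that
$(t-s)|\nabla\hat g|^2\leq1$. Then
\begin{equation}\label{eqn:key}
|g-\hat g|^2(x,t_0)\leq CP_{s,t_0}\big[|g-\hat g|^2(\cdot,s)\big](x)
+C\theta(t_0-s)\qquad\text{for all }x\in M.
\end{equation}
\end{prop}
\begin{proof}
After a shift in time, we may assume that $s=0$, $t_0=r^2$, and $\wt g$
has bounded geometry. Let $h$, $N$, $Z$ be as in
Lemma~\ref{lma:evolution}. For small $\delta$, Lemma~\ref{lma:local}(i)
shows that $N^2\leq1/t$ under either assumption.

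Put $q=\delta^{-1}|\hat g-\wt g|^2$, so that $0\leq q\leq\delta$ and
$|\nabla q|\leq2N$. Apply Lemma~\ref{lma:evolution} to the pair
$(\hat g,\wt g)$. As $\nabla\wt g=0$, for small $\delta$ it gives
\[
\partial_tq\leq\Div(\hat g^{-1}\nabla q)-\delta^{-1}N^2+3\delta S+8\theta .
\]
With $\phi$ from Lemma~\ref{lma:weight}, define
\[
f=\phi-q+\psi,\qquad E(t)=\int_M|h|^2e^{-f}\,d\mu_t .
\]
Then $|f-\psi|\leq C$. In terms of $V=\nabla\phi-\hat g^{-1}\nabla q$, we
have
\begin{equation}\label{eqn:f}
\partial_tf\geq\Div V+(1+\sigma)\big(S+|\nabla\phi|^2\big)
+\delta^{-1}N^2-3\delta S-8\theta .
\end{equation}
We insert \eqref{eqn:evolution} and \eqref{eqn:f} into
\[
E'=\int_M\big(\partial_t|h|^2-|h|^2\partial_tf+(n^2-S)|h|^2\big)
e^{-f}\,d\mu_t,
\]
using the abbreviations
\[
a=|\nabla h|,\qquad b=|h||\nabla\phi|,\qquad
D=\big(a^2+b^2+(S+\delta^{-1}N^2)|h|^2\big)^{1/2}.
\]

Consider first the divergence terms. With $U=g^{-1}\nabla|h|^2+Z$,
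integration by parts gives
$\int_M(\Div U-|h|^2\Div V)e^{-f}d\mu_t=\int_MJe^{-f}d\mu_t$, where
\[
J=\langle U,\nabla f\rangle+\langle V,\nabla|h|^2\rangle
-|h|^2\langle V,\nabla f\rangle .
\]
Since $|\nabla|h|^2|\leq2|h|a$ and $N|h|\leq\sqrt\delta\,D$, we have
\begin{gather*}
\big|U-\nabla|h|^2\big|\leq C_n\sqrt\delta\,|h|D,\qquad
|h||V-\nabla\phi|\leq C_n\sqrt\delta\,D,\\
|h||\nabla f-\nabla\phi|\leq2\sqrt\delta\,D+nr^{-1}|h| .
\end{gather*}
Replacing $U,V,\nabla f$ by $\nabla|h|^2,\nabla\phi,\nabla\phi$ in $J$
therefore yields
\[
J\leq4ab-b^2+C_n\sqrt\delta\,D^2+C_nr^{-1}|h|D .
\]
The other terms in the integrand of $E'$ add up to at most
\[
-2a^2-(1+\sigma)b^2-(\sigma S+\delta^{-1}N^2)|h|^2+n^2|h|^2
+C_n\sqrt\delta\,D^2+C_n\theta .
\]
Because $a^2+b^2\leq2(a-b)^2+3b^2$, the leading terms of the last two
displays combine to
\[
-2(a-b)^2-\sigma b^2-(\sigma S+\delta^{-1}N^2)|h|^2\leq-\frac\sigma3D^2 .
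\]
We now fix $\delta(n,\alpha)$ so small that the terms
$C_n\sqrt\delta\,D^2$ total at most $\frac\sigma6D^2$. Then
\[
E'\leq\int_M\Big(-\frac\sigma6D^2+C_nr^{-1}|h|D+n^2|h|^2+C_n\theta\Big)
e^{-f}\,d\mu_t\leq Cr^{-2}E+C\theta r^n,
\]
and so $E(t)\leq CE(0)+C\theta r^{n+2}$ for $0\leq t\leq r^2$.

Finally, $S+N^2\leq Cr^{-2}$ for $t\in[r^2/2,r^2]$. By
\eqref{eqn:evolution}, Lemma~\ref{lma:Moser} applies to
$v=|h|^2+\theta r^2$ with $L=L(n,\alpha)$. It gives
$|h|^2(x,r^2)\leq Cr^{-n}E(0)+C\theta r^2$, which implies \eqref{eqn:key}.
\end{proof}

\section{Weak stability from the energy estimate}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be the constant of Proposition~\ref{prop:energy}.

\medskip\noindent{\sl Lipschitz dependence.}
Let $g,\hat g$ be solutions on $M\times(0,T]$ which stay within $\delta$
of $\wt g$ and have initial data $g_0,\hat g_0$. By
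Lemma~\ref{lma:local}(i), Proposition~\ref{prop:energy} applies on $[s,t]$
with $\theta=0$ for every $s\in(0,t)$. As $s\downarrow0$, the functions
$|g-\hat g|^2(\cdot,s)$ are uniformly bounded and converge in $L^1_{\loc}$
to $|g_0-\hat g_0|^2_{\wt g_0}$. Hence \eqref{eqn:key} and \eqref{eqn:P}
give
\[
|g-\hat g|^2(x,t)\leq CP_{0,t}\big[|g_0-\hat g_0|_{\wt g_0}^2\big](x)
\leq\Lambda^2\|g_0-\hat g_0\|^2_{L^\infty(\wt g_0)}
\]
for some $\Lambda(n,\alpha)\geq1$. We take $\Lambda$ so large that
\eqref{eqn:key}, with $\theta=0$, also implies
\begin{equation}\label{eqn:from-s}
\sup_M|g-\hat g|(\cdot,t_0)\leq\Lambda\sup_M|g-\hat g|(\cdot,s),
\end{equation}
and we set $\bar\e_0=\delta/(4\Lambda)$. This proves
\eqref{eqn:Lipschitz}. With $\hat g=\wt g$, it also proves (a) for any
solution which stays within $\delta$ of $\wt g$ and has initial data
$g_0$.

\medskip\noindent{\sl Existence.}
Let $h_0=g_0-\wt g_0$. By cutting off and mollifying, choose smooth
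compactly supported symmetric tensors $\chi_i$ with
$|\chi_i|_{\wt g_0}<2\bar\e_0$ and $\chi_i\to h_0$ almost everywhere. Then
choose positive times $s_i\to0$ with $|\chi_i|_{\wt g(s_i)}\leq2\bar\e_0$.
Lemma~\ref{lma:local}(ii) gives a solution $g_i$ with bounded derivatives
on some interval $[s_i,s']$, with $g_i(s_i)=\wt g(s_i)+\chi_i$.

On any such interval, $\sup_M|g_i-\wt g|$ is continuous in $t$. By
\eqref{eqn:from-s}, it is at most $2\Lambda\bar\e_0=\delta/2$ as long as
it has not exceeded $\delta$. So it is at most $\delta/2$ throughout.
Lemma~\ref{lma:local}(i) then bounds $g_i(s')$ in $C^3$ in terms of a
lower bound for $s'-s_i$. Hence Lemma~\ref{lma:local}(ii) extends $g_i$,
in steps of a fixed length, up to time $T$. By Lemma~\ref{lma:local}(i), a
subsequence converges locally smoothly on $M\times(0,T]$ to a solution $g$
with $|g-\wt g|\leq\delta/2$. In particular each $g(t)$ is complete.

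\medskip\noindent{\sl Initial data.}
Let $\chi$ be any smooth compactly supported symmetric tensor with
$|\chi|_{\wt g_0}<\delta$, and put $\hat g(t)=\wt g(t)+\chi$. This family
is smooth up to $t=0$ and equals $\wt g$ outside a compact set. So there
are $t_\chi>0$ and $\theta<\infty$ such that, on $M\times[0,t_\chi]$, it
is a $(\delta,\theta)$-solution with $t|\nabla\hat g|^2\leq1$. Apply
Proposition~\ref{prop:energy} to $g_i$ and $\hat g$ on $[s_i,t]$, use
\eqref{eqn:P}, and let $i\to\infty$. With
$u=|h_0-\chi|^2_{\wt g_0}\leq1$, dominated convergence gives
\[
|g-\wt g-\chi|^2(y,t)\leq CP_{0,t}[u](y)+C\theta t
\qquad\text{on }M\times(0,t_\chi].
\]
By \eqref{eqn:volume}, for every $L>0$,
\begin{equation}\label{eqn:initial}
|g-\wt g-\chi|^2(y,t)\leq Ct^{-n/2}\int_{B_{\wt g_0}(y,L\sqrt t)}u\,d\mu_0
+C\int_L^\infty\rho^{n-1}e^{-\rho}\,d\rho+C\theta t .
\end{equation}

Let $x$ be a Lebesgue point of $h_0$, and choose $\chi$ with
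$\chi(x)=h_0(x)$. For $y=x$, the first term on the right of
\eqref{eqn:initial} tends to zero as $t\downarrow0$. Letting $L\to\infty$
afterwards, we find that $g(x,t)\to g_0(x)$. Thus $g(t)\to g_0$ almost
everywhere and, by bounded convergence, in $L^p_{\loc}$ for all
$p<\infty$. So $g$ has initial data $g_0$, and (a) follows from the first
step.

If $g_0$ is continuous on an open set $\Omega$ and $x\in\Omega$, then the
same term tends to zero as $(y,t)\to(x,0)$. Hence setting $g(0)=g_0$ makes
$g$ continuous on $\Omega\times[0,T]$, which proves (b).
\end{proof}

\end{document}
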